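\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\oV}{\overline V}
\newcommand{\uV}{\underline V}
\newcommand{\esssup}{\mathop{\mathrm{ess\,sup}}}
\newcommand{\essinf}{\mathop{\mathrm{ess\,inf}}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
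\numberwithin{equation}{section}

\begin{document}

\title[Sharp conditions for nonlinear Dynkin games]{Dynkin games and reflected BSDEs without Mokobodzki's condition: sharp conditions on the barriers and on the driver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dynkin games under a nonlinear expectation $\E^f$, and the associated doubly reflected BSDEs, with integrable data and without Mokobodzki's condition. Klimsiak and Rzymowski solved both problems for a Brownian filtration, c\`adl\`ag barriers, and a driver that grows in the control variable at most like a power $\kappa<1$. We remove the first restriction and replace the other two by necessary and sufficient conditions. A concave growth bound $h$ in the control variable makes the equations well posed if and only if it passes an integral test of T\"acklind's type. For $h(r)=r\exp(-(\log r)^\alpha)$ the test reads $\alpha\ge 1/2$. For such drivers and arbitrary optional payoffs $L\le U$ of class (D), the game has a value over ordinary stopping times if and only if $U_\theta\wedge\limsup_{s\downarrow\theta}L_s\le L_\theta\vee\liminf_{s\downarrow\theta}U_s$ at every stopping time $\theta$. For c\`adl\`ag barriers we also prove convergence of the penalty scheme, determine when it is uniform, and obtain saddle points.
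\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a filtered probability space $(\Omega,\FF,\mathbb F,\PP)$ that satisfies the usual conditions and carries a $d$-dimensional $\mathbb F$-Brownian motion $B$. The filtration need not be generated by $B$, nor be quasi-left continuous. We write $\TT$ for the set of stopping times with values in $[0,T]$, and $\TT_\theta$ for those not smaller than $\theta$.

\subsection{The problem}
Throughout the paper $L\le U$ are optional processes of class (D), and $\xi$ is an $\FF_T$-measurable random variable with $L_T\le\xi\le U_T$. The payoff of the game is
\[
J(\tau,\sigma)=L_\tau\one_{\{\tau\le\sigma,\tau<T\}}+U_\sigma\one_{\{\sigma<\tau\}}+\xi\one_{\{\tau=\sigma=T\}},
\]
and its upper and lower values at $\theta\in\TT$ are
\[
\oV(\theta)=\essinf_{\sigma\in\TT_\theta}\esssup_{\tau\in\TT_\theta}\E^f_{\theta,\tau\wedge\sigma}J(\tau,\sigma),\qquad
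\uV(\theta)=\esssup_{\tau\in\TT_\theta}\essinf_{\sigma\in\TT_\theta}\E^f_{\theta,\tau\wedge\sigma}J(\tau,\sigma).
\]
The game \emph{has a value} if $\oV(\theta)=\uV(\theta)$ for all $\theta\in\TT$. Here $\E^f_{\theta,\rho}\eta=Y_\theta$, where $Y$ is the solution of class (D) to the backward equation (BSDE)
\begin{equation}\label{eq.bsde}
Y_t=\eta+\int_t^\rho f(s,Y_s,Z_s)\,ds-\int_t^\rho Z_s\,dB_s-(N_\rho-N_t),\quad t\le\rho,
\end{equation}
and $N$ is a local martingale orthogonal to $B$. The driver $f$ is progressively measurable for fixed $(y,z)\in\mathbb R\times\mathbb R^d$, and we always assume that
\begin{enumerate}
\item[(H1)] $f$ is Lipschitz continuous in $z$, with a constant $\lambda>0$;
\item[(H2)] for some $\mu\ge0$, the function $y\mapsto f(t,y,z)-\mu y$ is non-increasing;
\item[(H3)] $f$ is continuous in $y$;
\item[(H4)] $\int_0^T|f(t,y,0)|\,dt<\infty$ a.s. for each $y$;
\item[(H5)] $\E\int_0^T|f(t,0,0)|\,dt<\infty$.
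\end{enumerate}
Let $h:[0,\infty)\to[0,\infty)$ be concave, non-decreasing and not identically zero. We measure the growth of $f$ in $z$ by the condition
\begin{enumerate}
\item[(Z$_h$)] $|f(t,y,z)-f(t,y,0)|\le\gamma\,h(g_t+|y|+|z|)$ for some $\gamma\ge0$ and some progressively measurable $g\ge0$ with $\E\int_0^Tg_t\,dt<\infty$.
\end{enumerate}

Klimsiak and Rzymowski \cite{KR} proved, without assuming that a semimartingale lies between the barriers (Mokobodzki's condition), that the game has a value, that the value process is the unique solution to a reflected BSDE, and that it is the limit of the penalty scheme. They work under three restrictions: $\mathbb F$ is generated by $B$, the barriers are c\`adl\`ag, and $h(r)=r^\kappa$ with $\kappa<1$. One would like to drop all three. We show that the first can be dropped, that the other two cannot, and we find the exact conditions that replace them.

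\subsection{Main results I: growth of the driver}
Set
\[
H(r)=\int_r^\infty\frac{h(s)^2}{s^3}\,ds,\qquad \Phi(u)=\max\{0,-\log H(e^u)\},
\]
with $\Phi=0$ if $H=\infty$, and consider the test
\begin{equation}\tag{T}
\int_1^\infty\Big(\frac{\Phi(u)}{u}\Big)^2du=\infty .
\end{equation}
We prove (Theorems \ref{th.bsde}, \ref{th.rbsde} and \ref{th.nec}) that the following are equivalent:
\begin{itemize}
\item $h$ satisfies (T);
\item for every driver satisfying (Z$_h$) and every integrable terminal value, \eqref{eq.bsde} has exactly one solution of class (D);
\item for every driver satisfying (Z$_h$), all c\`adl\`ag barriers and every $\xi$, the reflected BSDE has exactly one solution.
\end{itemize}
The powers $r^\kappa$, $\kappa<1$, satisfy (T). If $h(r)=r\exp(-(\log r)^\alpha)$ for large $r$, with $0<\alpha<1$, then $\Phi(u)\sim2u^\alpha$, so (T) holds exactly when $\alpha\ge1/2$. The functions $r(\log r)^{-p}$ fail the test for every $p\ge0$.

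\subsection{Main results II: Dynkin games with optional payoffs}
For a process $X$ let $X^\sharp_t$ and $X^\flat_t$ be the upper and the lower limit of $X_s$ as $s\downarrow t$, $s>t$. Assume (Z$_h$) and (T). We prove (Theorem \ref{th.game}) that the game has a value if and only if
\begin{equation}\tag{S}
U_\theta\wedge L^\sharp_\theta\le L_\theta\vee U^\flat_\theta\quad\text{a.s. on }\{\theta<T\},\quad\text{for every }\theta\in\TT .
\end{equation}
In that case the value is aggregated by an optional process, which is characterized by local sub- and supermartingale properties.

Condition (S) does not involve $f$, and it puts no restriction on the behaviour of the paths from the left. It holds in each of the following cases:
\begin{itemize}
\item $L$ is right upper semicontinuous, and $U$ is arbitrary;
\item $U$ is right lower semicontinuous, and $L$ is arbitrary;
\item some process with right limits, for instance a semimartingale, lies between $L$ and $U$.
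\end{itemize}
It fails for $L_0=-1$, $U_0=1$ and $L_t=U_t=\sin(1/t)$, $t>0$.

\subsection{Main results III: reflected BSDEs and saddle points}
Assume (Z$_h$), (T), and let $L,U$ be c\`adl\`ag. We prove (Theorems \ref{th.rbsde} and \ref{th.saddle}) that
\begin{enumerate}
\item the value process $Y$ is c\`adl\`ag and is the unique solution to the reflected BSDE in the sense of \cite{KR};
\item the penalty scheme converges to $Y$ at every time, a.s.;
\item the convergence is a.s. uniform if and only if the predictable projection ${}^pY$ equals $Y_-$, and then the first hitting times of the barriers form a saddle point.
\end{enumerate}
The condition in (3) holds if ${}^pL\ge L_-$ and ${}^pU\le U_-$. This covers the assumption $\Delta L\ge0$, $\Delta U\le0$ made in \cite{KR}.

\subsection{Related literature}
Doubly reflected BSDEs and their link to Dynkin games go back to Cvitani\'c and Karatzas \cite{CK}. Solutions without Mokobodzki's condition were introduced by Hamad\`ene and Hassani \cite{HH}. Klimsiak \cite{K} treated a general filtration and c\`adl\`ag barriers with $f$ independent of $z$. The paper closest to ours is \cite{KR}. We do not revisit its results on the structure of Mokobodzki's intervals and on maximal saddle points. A quantitative description of Mokobodzki's condition itself is given in \cite{KR3}.

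For the linear game with bounded right-continuous payoffs, the existence of the value is due to Lepeltier and Maingueneau \cite{LM}. From them we take the idea of proving that the upper value is a submartingale until it comes close to $L$. Less regular payoffs are studied in \cite{KQC,GIOQ,KR1,KR2} under conditions of Mokobodzki's type, and as in \cite{KQC} we work with families of random variables indexed by stopping times. In \cite{GIOQ,KR2} the value over ordinary stopping times is obtained when, in addition, both $L$ and $-U$ are right upper semicontinuous; otherwise the set of strategies is enlarged. We have not found criterion (S) in the literature, even for $f=0$.

Condition (Z$_h$) with a power $h$ comes from Briand, Delyon, Hu, Pardoux and Stoica \cite{BDH}. So does the plan of our uniqueness proof: first gain integrability for the difference of two solutions, then use (H1). The scale $\exp\sqrt{\log r}$ appears for Lipschitz drivers, as an integrability condition, in Buckdahn, Hu and Tang \cite{BHT}. Fan, Hu and Tang \cite{FHT1,FHT2} obtain existence for \eqref{eq.bsde} on a Brownian filtration when the growth is $|z|(\log|z|)^{-p}$, $p>1/2$, with iterated-logarithmic refinements. Our Lemma \ref{lm.apriori} is a variant of their test function method. For uniqueness they impose such a bound on the \emph{increments} of $f$ in $z$, a hypothesis not comparable with ours. By \cite{KR2}, on a Brownian filtration and under Mokobodzki's condition, reflected equations are solvable with no condition of type (Z$_h$); uniqueness is proved there for a power $h$. Theorem \ref{th.nec} shows that uniqueness does need such a condition.

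The use of time steps with a divergent sum in Lemma \ref{lm.tack} is modelled on T\"acklind's uniqueness classes for the heat equation \cite{Ta}. Lemmas \ref{lm.closed} and \ref{lm.dm} are versions, for integrable data, of Peng's limit theorem and nonlinear Doob--Meyer decomposition \cite{Pe} (see also \cite{BPT}). The truncation used in the former is that of Boccardo and Murat \cite{BM}.

\subsection{Organization of the paper}
Section \ref{s2} fixes the notation. Sections \ref{s3} and \ref{s4} construct $\E^f$ under (T). Section \ref{s5} deals with games with optional payoffs, and Sections \ref{s6}, \ref{s7} with c\`adl\`ag barriers. These sections also cover the case $d=0$, in which there is no Brownian motion and $f$ does not depend on $z$. The necessity of (T), for $d\ge1$, is proved in Section \ref{s8}.

\section{Basic notation}\label{s2}

For $\theta\le\rho$ in $\TT$ we put $\TT_{\theta,\rho}=\{\tau\in\TT:\theta\le\tau\le\rho\}$ and denote stochastic intervals by $[[\theta,\rho]]$, $[[\theta,\rho[[$, etc. The time $\theta_A$ equals $\theta$ on $A$ and $\infty$ elsewhere. We write
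\[
\E_\theta=\E(\,\cdot\,|\FF_\theta),\qquad \nu=dt\otimes\PP,\qquad \|X\|_\DD=\sup_{\tau\in\TT}\E|X_\tau|,\qquad h_r=h\one_{(r,\infty)}.
\]
Processes are constant after $T$, so $X^\sharp_T=X^\flat_T=X_T$. By concavity, $h$ is subadditive and $h(r)/r$ is non-increasing.

Semimartingales are c\`adl\`ag. For a semimartingale $X$ we define the $\mathbb R^d$-valued process $Z^X$ by $Z^X\,dt=d\langle X^c,B\rangle$; then $|Z^X|^2dt\le d\langle X^c\rangle$. We write $dX\succeq a\,dt$ if $X-\int a\,dt$ is the sum of a local martingale and a non-decreasing process, and $dX\preceq a\,dt$ if $d(-X)\succeq-a\,dt$. A semimartingale of class (D) is special, and for it $dX\succeq a\,dt$ means that the predictable finite variation part of $X-\int a\,dt$ is non-decreasing. If also $a^-\in L^1(\nu)$, localization gives
\begin{equation}\label{eq.sub}
X_\theta+\E_\theta\int_\theta^\rho a_s\,ds\le\E_\theta X_\rho .
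\end{equation}
Let $\Psi$ be convex, with a bounded Lipschitz derivative. By the Meyer--It\^o formula \cite[Theorems IV.70, IV.71]{Pr}, $Z^{\Psi(X)}=\Psi'(X_-)Z^X$ and
\begin{equation}\label{eq.ito}
\Psi(X)-\int\Psi'(X_-)\,dX-\frac12\int\Psi''(X)|Z^X|^2\,dt\quad\text{is non-decreasing.}
\end{equation}
The same holds for $\Psi(x)=|x|$ and $\Psi(x)=x^+$, with the left derivative and without the last integral.

We use the following facts from \cite{DM}. An optional process $X$ of class (D) is dominated in absolute value by a uniformly integrable martingale (Appendix I, Theorem 24). The processes $X^\sharp,X^\flat$, and the analogous limits along rationals, are progressively measurable (IV.33, IV.17). A bounded optional process that is a.s. right-continuous at each stopping time has right-continuous paths (VI.48). A right-continuous quasimartingale is a c\`adl\`ag semimartingale (VI.40).

Finally, for $X$ optional of class (D) and $\theta\in\TT$,
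\begin{equation}\label{eq.sect}
\text{there are }\rho_n\in\TT_\theta\text{ with }\rho_n\to\theta\text{ and }X_{\rho_n}\to X^\sharp_\theta\text{ a.s.,}
\end{equation}
and likewise for $X^\flat_\theta$. Indeed, the optional set $\{\theta<t\le(\theta+1/n)\wedge T,\ |X_t-X^\sharp_\theta|<1/n\}$ projects onto $\{\theta<T\}$. Take an optional section of it that misses probability at most $2^{-n}$, and put $\rho_n=T$ where the section is not defined.

\section{Backward SDEs}\label{s3}

In Sections \ref{s3}--\ref{s7} we assume (Z$_h$) and (T). In particular $H(r)$ is finite for $r>0$ and decreases to $0$.

\begin{definition}
Let $Y$ be a semimartingale of class (D) on $[[\theta,\rho]]$. We call it an \emph{$f$-subsolution} if $dY\succeq-f(t,Y,Z^Y)\,dt$, an \emph{$f$-supersolution} if $dY\preceq-f(t,Y,Z^Y)\,dt$, and an \emph{$f$-solution} if it is both.
\end{definition}

Thus $f$-solutions are the solutions of class (D) to \eqref{eq.bsde}. Multiplying $Y,L,U$ by $e^{\mu t}$ replaces $f$ by $e^{\mu t}f(t,e^{-\mu t}y,e^{-\mu t}z)-\mu y$. This preserves the hypotheses and conclusions of all our theorems, so \emph{from now on $\mu=0$}. Then
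\[
|f(t,y,z)|\le F_k(t)+\lambda|z|\quad\text{for }|y|\le k,\qquad F_k(t):=|f(t,k,0)|+|f(t,-k,0)|.
\]

Let $\GG$ be the class of drivers with $\mu=0$, given $\lambda,\gamma,g$, and $|f(\cdot,0,0)|\le g$. Finitely many drivers always lie in a common class. The class is stable under $f\mapsto-f(t,-y,-z)$, so every statement has a \emph{mirror version}, obtained by changing signs.

The next two lemmas are stated on $[0,T]$. They hold on $[[\theta,\rho]]$ with the same constants: extend $D$ by the martingale $\E_tD_\theta$ before $\theta$ and by $D_\rho$ after $\rho$.

\begin{lemma}\label{lm.apriori}
Let $D\ge0$ be a semimartingale of class \textnormal{(D)} with $dD\succeq-b\,dt$, where $b=F+c\,h(D)+c\,h(|Z^D|)$, $c\ge0$ and $0\le F\in L^1(\nu)$. Put $K=1+\E D_T+\int F\,d\nu$. Then, with $C$ depending only on $c,h,T$,
\[
\|D\|_\DD\le CK,\qquad \int\big(h_r(D)+h_r(|Z^D|)\big)\,d\nu\le CK\sqrt{H(r)},\quad r\ge1 .
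\]
\end{lemma}

\begin{proof}
Let $\beta=\sqrt{H(r)}$. For $x>r$ we have $h(x)^2/(2x^2)\le H(x)\le\beta^2$. Hence
\begin{equation}\label{eq.hr}
h_r(x)\le2\sqrt{H(r)}\,x,\quad x\ge0 .
\end{equation}
Define the bounded function
\[
w(x)=2\int_r^\infty\one_{\{h(s)>\beta x\}}\frac{h(s)}{s^3}\,ds,\quad x\ge0 .
\]
By Fubini's theorem $\int_0^\infty w\,dx=2\beta$. If $h_r(v)>\beta x$, then $w(x)\ge2h(v)\int_v^\infty s^{-3}ds=h(v)/v^2$. Therefore
\begin{equation}\label{eq.young}
h_r(v)\le\beta x+w(x)v^2,\quad x,v\ge0 .
\end{equation}
Let $\Psi(0)=\Psi'(0)=0$ and $\Psi''=w\one_{[0,\infty)}$, so that $0\le\Psi'\le2\beta$. By \eqref{eq.ito},
\[
d\Psi(D)\succeq\big(\tfrac12w(D)|Z^D|^2-2\beta b\big)\,dt .
\]
Take $\tau\in\TT$ with $I:=\E\int_0^\tau b\,dt<\infty$. Then $\E\int_0^\tau w(D)|Z^D|^2dt\le4\beta(\|D\|_\DD+I)$ by \eqref{eq.sub}. Together with \eqref{eq.hr} and \eqref{eq.young} this gives
\begin{equation}\label{eq.absorb}
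\E\int_0^\tau\big(h_r(D)+h_r(|Z^D|)\big)\,dt\le(3T+4)\sqrt{H(r)}\,(\|D\|_\DD+I).
\end{equation}
Choose $r_0\ge1$ with $c(3T+4)\sqrt{H(r_0)}\le1/4$. Since $h\le h(r_0)+h_{r_0}$,
\[
I\le\int F\,d\nu+2cTh(r_0)+\tfrac14(\|D\|_\DD+I).
\]
This bounds $I$ independently of $\tau$. So $b\in L^1(\nu)$, and we may take $\tau=T$. Now \eqref{eq.sub} gives $\|D\|_\DD\le\E D_T+I$, whence $\|D\|_\DD+I\le CK$. It remains to use \eqref{eq.absorb}.
\end{proof}

If $f\in\GG$ and $Y$ is an $f$-solution on $[[\theta,\rho]]$, then $|Z^{|Y|}|=|Z^Y|$ and
\[
d|Y|\succeq-b^Ydt,\qquad b^Y:=g+\gamma\big(h(g)+h(|Y|)+h(|Z^Y|)\big).
\]
So Lemma \ref{lm.apriori} applies to $|Y|$. As long as $\E|Y_\rho|$ stays bounded, the processes $b^Y$ are uniformly $\nu$-integrable. Moreover $|Y_\alpha|\le\E_\alpha(|Y_\rho|+\int_\theta^\rho b^Ydt)$ for $\alpha\in\TT_{\theta,\rho}$. Hence, as $f\in\GG$, $\theta$, $\rho$ and $Y$ vary,
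\begin{equation}\label{eq.ui}
\text{if the }Y_\rho\text{ are uniformly integrable, then so are the }Y_\alpha,\ \alpha\in\TT_{\theta,\rho}.
\end{equation}

The following lemma is the only place where the full strength of (T) is used.

\begin{lemma}\label{lm.tack}
For all $K,\ve>0$ there is $C=C(K,\ve,\lambda,h,T)$ with the following property. Let $D\ge0$ be a semimartingale of class \textnormal{(D)}, and let $b\ge0$ be progressively measurable, with
\begin{equation}\label{eq.tail}
dD\succeq-\min\{\lambda|Z^D|,b\}\,dt,\qquad\int(b-Kr)^+d\nu\le K\sqrt{H(r)},\quad r\ge1 .
\end{equation}
Then $\|D\|_\DD\le C\,\E D_T+\ve$.
\end{lemma}

\begin{proof}
For $j\ge1$ put
\[
v_j=\inf\{u\ge1:\Phi(u)\ge2^{j+2}\},\qquad u_j=v_j\vee2^j,\qquad\delta_j=\frac{4^{j-1}}{6\lambda^2u_j}.
\]
On $[1,\infty)$ we have $\Phi^2\le64+\sum_j4^{j+3}\one_{[v_j,\infty)}$. So (T) gives $\sum4^j/v_j=\infty$. Since $4^j/u_j=\min\{4^j/v_j,2^j\}$, it follows that $\sum\delta_j=\infty$.

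Fix $\theta\in\TT$. Let $q=\lambda Z^D/|Z^D|$ on $]]\theta,T]]\cap\{Z^D\ne0\}$ and $q=0$ elsewhere. Put $W=\int q\,dB$ and $\Gamma=\exp(W-\frac12\langle W\rangle)\le e^W$. Integration by parts shows that $d(\Gamma D)\succeq0$ on $[[\theta,T]]$. Let $\rho_j$, $j\ge0$, be the first time in $[0,T]$ at which $W=2^j$, and $\rho_j=\infty$ if there is none. Set
\[
E_j=\{\rho_j\le T,\ \rho_j-\rho_{j-1}\le\delta_j\}\in\FF_{\rho_j},\quad j\ge1 .
\]
As $d\langle W\rangle\le\lambda^2dt$, the exponential martingale inequality yields
\[
\PP(E_j)\le\exp\big(-4^{j-1}/(2\lambda^2\delta_j)\big)=e^{-3u_j}.
\]
Let $\eta=\int_0^Tb\,dt$. By \eqref{eq.tail} with $r=e^{u_j}$,
\[
\E\eta\one_{E_j}\le KTe^{u_j}\PP(E_j)+K\sqrt{H(e^{u_j})}\le K(T+1)e^{-2^{j+1}}.
\]

Given $m\ge1$, choose $n$ with $\delta_m+\dots+\delta_n>T$, and let $\rho=T\wedge\min_{m\le j\le n}(\rho_j)_{E_j}$. If $\rho_n\le T$, then one of $E_m,\dots,E_n$ occurs. Thus $\rho\le\rho_n$, and $\Gamma\le e^{2^n}$ on $[[\theta,\rho]]$. By \eqref{eq.sub}, $\E D_\theta\le\E\Gamma_\rho D_\rho$ and $D_\rho\le\E_\rho(D_T+\eta\one_{\{\rho<T\}})$. Consequently
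\[
\E D_\theta\le e^{2^n}\E D_T+\sum_{j=m}^ne^{2^j}\E\eta\one_{E_j}\le e^{2^n}\E D_T+K(T+1)\sum_{j\ge m}e^{-2^j}.
\]
The last term is smaller than $\ve$ for large $m$.
\end{proof}

\begin{proposition}[Comparison and stability]\label{pr.comp}
For all $K,\ve>0$ there is $C=C(K,\ve,\GG,h,T)$ with the following property. Let $f,f'\in\GG$, let $X$ be an $f$-subsolution and $Y$ an $f'$-solution on $[[\theta,\rho]]$, and put
\[
\delta=\E(X_\rho-Y_\rho)^++\E\int_\theta^\rho(f-f')^+(s,Y_s,Z^Y_s)\,ds .
\]
If $\delta+\E|Y_\rho|\le K$, then $\E(X_\theta-Y_\theta)^+\le C\delta+\ve$. In particular, $\delta=0$ implies $X\le Y$ on $[[\theta,\rho]]$.
\end{proposition}

\begin{proof}
Let $D=(X-Y)^+$ and $e=(f-f')^+(\cdot,Y,Z^Y)$. On $\{X>Y\}$ we have, $\nu$-a.e., $Z^D=Z^X-Z^Y$ and
\[
f(\cdot,X,Z^X)-f(\cdot,Y,Z^Y)\le f(\cdot,Y,Z^X)-f(\cdot,Y,Z^Y)\le\min\{\lambda|Z^D|,b\},
\]
where $b=2\gamma\big(h(g)+h(|Y|)+h(|Z^Y|)+h(|Z^D|)\big)$. Hence $dD\succeq-(e+\min\{\lambda|Z^D|,b\})\,dt$.

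Apply Lemma \ref{lm.apriori} first to $|Y|$, and then to $D$ with $F=e+2b^Y$ and $c=2\gamma$. Combine the two estimates with \eqref{eq.hr} for $x=g$ and with the inequality $h\le h(1)r+h_r$, $r\ge1$. This gives the second condition in \eqref{eq.tail}, with a constant depending only on $K,\GG,h,T$. Now apply Lemma \ref{lm.tack} to $D+\int_\theta^\cdot e\,ds$.
\end{proof}

\begin{corollary}\label{cor.stab}
Let $f_n,f_n'\in\GG$. Let $X^n$ be an $f_n$-solution and $Y^n$ an $f_n'$-solution on $[[\theta_n,\rho_n]]$, with uniformly integrable terminal values. If
\[
|X^n_{\rho_n}-Y^n_{\rho_n}|+\int_{\theta_n}^{\rho_n}|f_n-f_n'|(s,Y^n_s,Z^{Y^n}_s)\,ds\to0\quad\text{in probability,}
\]
then $\E|X^n_{\theta_n}-Y^n_{\theta_n}|\to0$.
\end{corollary}

\begin{proof}
Let $\rho_n'$ be the minimum of $\rho_n$ and the first time at which the integral reaches $1$. Then $\PP(\rho_n'<\rho_n)\to0$. By \eqref{eq.ui}, the displayed expression with $\rho_n'$ in place of $\rho_n$ tends to $0$ in $L^1$. Apply Proposition \ref{pr.comp} and its mirror version on $[[\theta_n,\rho_n']]$.
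\end{proof}

\begin{lemma}\label{lm.closed}
Let $f_n$ be drivers such that $|f_n(t,y,z)|\le3F_{k+1}(t)+\lambda|z|$ whenever $|y|\le k$, and such that, $\nu$-a.e., $f_n\to f$ locally uniformly in $(y,z)$. Let $X^n$ be $f_n$-supersolutions on $[[\theta,\rho]]$ with $\sup_n\|X^n\|_\DD<\infty$ and $\sup_{n,t}|X^n_t|<\infty$ a.s. Suppose that $X$ is c\`adl\`ag, of class \textnormal{(D)}, and $X^n_\alpha\to X_\alpha$ in $L^1$ for each $\alpha\in\TT_{\theta,\rho}$. Then $X$ is an $f$-supersolution.
\end{lemma}

\begin{proof}
Let
\[
\tau=\inf\Big\{t\ge\theta:\sup_n|X^n_t|>k\text{ or }\int_\theta^tF_{k+1}\,ds>m\Big\}\wedge\rho .
\]
By the choice of $k$ and $m$ we can make $\PP(\tau<\rho)$ arbitrarily small, so it suffices to argue on $[[\theta,\tau]]$. Write $Z^n=Z^{X^n}$ and $a^n=f_n(\cdot,X^n,Z^n)$. Take $\Psi(k)=\Psi'(k)=0$ and $\Psi''=\one_{[-k,k]}$. Then $-2k\le\Psi'\le0$, and by \eqref{eq.ito}
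\[
d\Psi(X^n)\succeq\big(\tfrac12|Z^n|^2-2k\lambda|Z^n|-6kF_{k+1}\big)\,dt .
\]
So $(Z^n)$ is bounded in $L^2(\nu)$, and $(a^n)$ is uniformly integrable. Along a subsequence, $a^n\to a$ weakly in $L^1(\nu)$. The processes $X^n+\int a^ndt$ are supermartingales, and hence so is $X+\int a\,dt$.

Thus $X$ is a semimartingale, and the predictable finite variation parts of $X^n-X$ have bounded expected total variation. Use \eqref{eq.ito} for $X^n-X$ with $\Psi(0)=\Psi'(0)=0$ and $\Psi''=\one_{[-\ve,\ve]}$. Since $|\Psi'|\le\ve$, we get
\[
\E\int_\theta^\tau\one_{\{|X^n-X|\le\ve\}}|Z^n-Z^X|^2\,dt\le C\ve,
\]
with $C$ independent of $n$ and $\ve$. As $X^n\to X$ in $\nu$-measure and $\ve$ is arbitrary, $Z^n\to Z^X$ in $\nu$-measure. Therefore $a=f(\cdot,X,Z^X)$.
\end{proof}

\begin{theorem}\label{th.bsde}
Assume \textnormal{(H1)--(H5), (Z$_h$), (T)}. For all $\rho\in\TT$ and $\eta\in L^1(\FF_\rho)$, equation \eqref{eq.bsde} has a unique solution of class \textnormal{(D)}.
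\end{theorem}

\begin{proof}
Uniqueness follows from Proposition \ref{pr.comp}. For existence we may take $\rho=T$, after replacing $f$ by $f\one_{[[0,\rho]]}$.

Let $\pi_n$ be the projection onto the centred ball of radius $n$, in $\mathbb R$ or $\mathbb R^d$. Choose $m_n$ with $\nu(F_{n+1}>m_n)\le2^{-n}$, and set
\begin{align*}
\tilde f_n(t,y,z)&=\int_0^1f(t,\pi_ny+v/n,\pi_nz)\,dv,\\
f_n(t,y,z)&=\one_{\{F_{n+1}(t)\le m_n\}}\big(\tilde f_n(t,y,z)-\tilde f_n(t,0,0)+f(t,0,0)\big).
\end{align*}
These drivers belong to $\GG$ (with $g+1$ in place of $g$) and satisfy the assumptions of Lemma \ref{lm.closed}. Each is bounded and Lipschitz in $(y,z)$. For such a driver and a bounded terminal value, \eqref{eq.bsde} has a square integrable solution on any filtration, by the usual contraction argument and the Kunita--Watanabe decomposition \cite[Section 5]{EPQ}. Let $Y^n$ be the $f_n$-solution with $Y^n_T=\pi_n\eta$, and put $Z^n=Z^{Y^n}$.

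By Lemma \ref{lm.apriori}, uniformly in $n$,
\[
\PP(\sup_t|Y^n_t|>k)\le\frac{\|Y^n\|_\DD}{k}\le\frac Ck,\qquad h(1)\,\nu(|Z^n|>r)\le\int h_r(|Z^n|)\,d\nu\le C\sqrt{H(r)}.
\]
On $\{\sup_t|Y^n_t|\le k\}$, the integral $\int_0^T|f_l-f_n|(s,Y^n_s,Z^n_s)\,ds$ is at most
\[
\int_0^T\sup_{|y|\le k,|z|\le r}|f_l-f_n|\,ds+\int_0^T\one_{\{|Z^n|>r\}}\big(6F_{k+1}+2\gamma h(g+1+k)+2\gamma h(|Z^n|)\big)\,ds .
\]
The first term tends to $0$ a.s. as $l,n\to\infty$. The second tends to $0$ in probability as $r\to\infty$, uniformly in $n$. By Corollary \ref{cor.stab}, in which the $\theta_n$ are arbitrary, $(Y^n)$ is a Cauchy sequence for $\|\cdot\|_\DD$. A subsequence converges in this norm, and a.s. uniformly, to a c\`adl\`ag process $Y$ of class (D) with $Y_T=\eta$. By Lemma \ref{lm.closed} and its mirror version, $Y$ is an $f$-solution.
\end{proof}

\section{Nonlinear expectation}\label{s4}

Theorem \ref{th.bsde} defines $\E^f_{\theta,\rho}:L^1(\FF_\rho)\to L^1(\FF_\theta)$ for $\theta\le\rho$.

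\begin{proposition}
The operators $\E^f$ have the following properties.
\begin{enumerate}
\item[(E1)] If $\eta\le\eta'+c$ with a constant $c\ge0$, then $\E^f_{\theta,\rho}\eta\le\E^f_{\theta,\rho}\eta'+c$.
\item[(E2)] $\E^f_{\rho,\rho}\eta=\eta$, and $\E^f_{\theta,\alpha}\E^f_{\alpha,\rho}=\E^f_{\theta,\rho}$ for $\alpha\in\TT_{\theta,\rho}$.
\item[(E3)] If $(\theta,\rho,\eta)=(\theta',\rho',\eta')$ on $A\in\FF_\theta\cap\FF_{\theta'}$, then $\E^f_{\theta,\rho}\eta=\E^f_{\theta',\rho'}\eta'$ on $A$.
\item[(E4)] Let $(\eta_n)$, $(\eta_n')$ be uniformly integrable. Then so is $(\E^f_{\theta_n,\rho_n}\eta_n)$. If moreover $\E(\eta_n-\eta_n')^+\to0$, then $\E(\E^f_{\theta_n,\rho_n}\eta_n-\E^f_{\theta_n,\rho_n}\eta_n')^+\to0$.
\item[(E5)] If $(\eta_n)$ is uniformly integrable and $\rho_n-\theta_n\to0$ a.s., then $\E^f_{\theta_n,\rho_n}\eta_n-\E_{\theta_n}\eta_n\to0$ in $L^1$.
\end{enumerate}
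\end{proposition}

\begin{proof}
Adding $c\ge0$ to an $f$-solution gives an $f$-supersolution, so (E1) follows from Proposition \ref{pr.comp}. Uniqueness gives (E2). It also gives (E3), when applied on $[[\theta_A\wedge T,\rho_A\wedge T]]$ to the two solutions multiplied by $\one_A$. Property (E4) follows from \eqref{eq.ui} and Proposition \ref{pr.comp}.

By (E4), it suffices to prove (E5) when $|\eta_n|\le k$. The martingale $Y^n_t=\E_t\eta_n$ is a solution for the zero driver, and $\int|Z^{Y^n}|^2d\nu\le k^2$. Hence $\int_{\theta_n}^{\rho_n}(F_k+\lambda|Z^{Y^n}|)\,ds\to0$ in probability, and Corollary \ref{cor.stab} applies.
\end{proof}

\begin{lemma}\label{lm.dm}
Let $X$ be a c\`adl\`ag process of class \textnormal{(D)} such that $X_\alpha\ge\E^f_{\alpha,\beta}X_\beta$ for all $\alpha\le\beta$ in $\TT_{\theta,\rho}$. Then $X$ is an $f$-supersolution on $[[\theta,\rho]]$.
\end{lemma}

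\begin{proof}
Fix $n\ge0$ and let $\alpha_i=(iT2^{-n}\vee\theta)\wedge\rho$. On $[[\alpha_i,\alpha_{i+1}[[$ let $X^n$ be the $f$-solution with terminal value $X_{\alpha_{i+1}}$ at $\alpha_{i+1}$, and put $X^n_\rho=X_\rho$. By the assumption, (E1) and (E2), we have $X^0\le X^n\le X$. So $X^n$ is obtained by joining $f$-solutions with non-positive jumps at the times $\alpha_i$, and it is an $f$-supersolution.

For $\alpha\in\TT_{\theta,\rho}$, (E3) gives $X^n_\alpha=\E^f_{\alpha,\beta_n}X_{\beta_n}$, where $\beta_n$ is the first $\alpha_i$ greater than $\alpha$, and $\beta_n=\rho$ on $\{\alpha=\rho\}$. By (E5) and right continuity, $X^n_\alpha\to X_\alpha$ in $L^1$. Apply Lemma \ref{lm.closed} with $f_n=f$.
\end{proof}

\section{Nonlinear Dynkin games}\label{s5}

In this section $L$ and $U$ are only optional.

\begin{definition}\label{df.mart}
An optional process $Y$ with $L\le Y\le U$ and $Y_T=\xi$ is a \emph{martingale solution} if, for all $\theta\le\rho$ in $\TT$ and all $\ve>0$,
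\begin{enumerate}
\item[(a)] $Y_\theta\le\E^f_{\theta,\rho}Y_\rho$ whenever $Y\ge L+\ve$ on $[[\theta,\rho[[$;
\item[(b)] $Y_\theta\ge\E^f_{\theta,\rho}Y_\rho$ whenever $Y\le U-\ve$ on $[[\theta,\rho[[$;
\item[(c)] $U_\theta\wedge Y^\sharp_\theta\le Y_\theta\le L_\theta\vee Y^\flat_\theta$.
\end{enumerate}
\end{definition}

Condition (c) is the minimality condition for right jumps: $Y$ can drop immediately after $\theta$ only if $Y_\theta=L_\theta$, and rise only if $Y_\theta=U_\theta$.

\begin{theorem}\label{th.game}
Assume \textnormal{(H1)--(H5), (Z$_h$), (T)}. The following are equivalent:
\begin{enumerate}
\item[(i)] the barriers satisfy \textnormal{(S)};
\item[(ii)] the game has a value;
\item[(iii)] there exists a martingale solution $Y$.
\end{enumerate}
In that case $Y$ is unique, and $Y_\theta=\oV(\theta)=\uV(\theta)$ for every $\theta\in\TT$.
\end{theorem}

We start with some conventions. The values $L_T,U_T$ play no role, and in Sections \ref{s5}--\ref{s7} we take $L_T=U_T=\xi$. For $\tau,\sigma\in\TT_\theta$ put
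\[
\JJ_\theta(\tau,\sigma)=\E^f_{\theta,\tau\wedge\sigma}J(\tau,\sigma),\qquad S^\sigma(\theta)=\esssup_{\tau\in\TT_\theta}\JJ_\theta(\tau,\sigma).
\]
Clearly $L_\theta\le\uV(\theta)\le\oV(\theta)\le U_\theta$. By (E3), $\oV(\theta)=\oV(\theta')$ on $\{\theta=\theta'\}$, and likewise for $\uV$.

Each essential supremum or infimum of payoffs below is attained up to any $\ve>0$ by a single stopping time. Indeed, by (E3), stopping times in $\TT_\theta$ may be pasted along countable $\FF_\theta$-measurable partitions. So the family in question is directed, and its extremum is the limit of a monotone sequence. This limit is integrable by (E4). At each $\omega$ take the first term of the sequence that is within $\ve$ of the limit.

The two players have symmetric roles. To see this, let $J'\ge J$ be the payoff that gives $U$ instead of $L$ at ties. Given $\tau,\sigma$, let $\tau',\sigma'$ be these times changed to $T$ on $\{\tau=\sigma\}$. Then $J(\tau',\sigma)=J'(\tau,\sigma)$ and $J'(\tau,\sigma')=J(\tau,\sigma)$, and the time at which the game ends is unchanged. So $J$ and $J'$ have the same upper and lower values. It follows that $-\uV$ is the upper value for the driver $-f(t,-y,-z)$ and the barriers $-U\le-L$. Thus mirror versions are available here too.

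\begin{lemma}\label{lm.dpp}
Let $\theta\le\rho$, and put $G(\tau)=L_\tau\one_{\{\tau<\rho\}}+\oV(\rho)\one_{\{\tau=\rho\}}$ for $\tau\in\TT_{\theta,\rho}$. Then
\begin{gather}
\oV(\theta)\le\esssup_{\tau\in\TT_{\theta,\rho}}\E^f_{\theta,\tau}G(\tau),\label{eq.dpp1}\\
S^\sigma(\theta)\ge\E^f_{\theta,\rho\wedge\sigma}\oV(\rho\wedge\sigma),\quad\sigma\in\TT_\theta .\label{eq.dpp2}
\end{gather}
\end{lemma}

\begin{proof}
Choose $\sigma\in\TT_\rho$ with $S^\sigma(\rho)\le\oV(\rho)+\ve$, and let $\tau\in\TT_\theta$. By (E3), $\JJ_{\tau\wedge\rho}(\tau,\sigma)$ equals $L_\tau$ on $\{\tau<\rho\}$ and $\JJ_\rho(\tau\vee\rho,\sigma)$ on $\{\tau\ge\rho\}$. So it is at most $G(\tau\wedge\rho)+\ve$. By (E1) and (E2), $\JJ_\theta(\tau,\sigma)\le\E^f_{\theta,\tau\wedge\rho}G(\tau\wedge\rho)+\ve$. This proves \eqref{eq.dpp1}.

For \eqref{eq.dpp2}, put $\beta=\rho\wedge\sigma$. Choose $\tau\in\TT_\beta$ with $\JJ_\beta(\tau,\sigma)\ge S^\sigma(\beta)-\ve\ge\oV(\beta)-\ve$, and apply $\E^f_{\theta,\beta}$.
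\end{proof}

\begin{lemma}\label{lm.inf}
If $\rho_n\in\TT_\theta$ and $\rho_n\to\theta$ a.s., then
\begin{gather*}
U_\theta\wedge\liminf_n\oV(\rho_n)\le\oV(\theta)\le L_\theta\vee L^\sharp_\theta\vee\limsup_n\oV(\rho_n),\\
U_\theta\wedge U^\flat_\theta\wedge\liminf_n\uV(\rho_n)\le\uV(\theta)\le L_\theta\vee\limsup_n\uV(\rho_n).
\end{gather*}
\end{lemma}

\begin{proof}
The second line is the mirror version of the first. The limits are $\FF_\theta$-measurable, by right continuity of $\mathbb F$. They are integrable, since $L,U$ are dominated by a martingale.

Let $\sigma\in\TT_\theta$. On $\{\sigma=\theta\}$ we have $S^\sigma(\theta)=U_\theta$. On $\{\sigma>\theta\}$ we have $\rho_n\wedge\sigma=\rho_n$ for large $n$. There \eqref{eq.dpp2}, (E5) and uniform integrability give $S^\sigma(\theta)\ge\liminf_n\oV(\rho_n)$. This proves the lower bound.

Let $\eta$ be the asserted upper bound, and let $G_n$ be the family $G$ for $\rho=\rho_n$. By \eqref{eq.dpp1} there are $\tau_n\in\TT_{\theta,\rho_n}$ with $\oV(\theta)\le\E^f_{\theta,\tau_n}G_n(\tau_n)+1/n$. Since $\limsup_nG_n(\tau_n)\le\eta$, we have $(G_n(\tau_n)-\eta)^+\to0$ in $L^1$. By (E5), $\oV(\theta)\le\eta$.
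\end{proof}

Taking for $(\rho_n)$ the sequences given by \eqref{eq.sect} for $L^\sharp_\theta$ and $U^\flat_\theta$, we obtain
\begin{equation}\label{eq.bounds}
U_\theta\wedge L^\sharp_\theta\le\oV(\theta),\qquad U_\theta\wedge U^\flat_\theta\wedge L^\sharp_\theta\le\uV(\theta)\le L_\theta\vee U^\flat_\theta .
\end{equation}

\begin{lemma}\label{lm.subm}
Let $\theta\le\rho$ and $\ve>0$. Suppose that $\oV(\alpha)\ge L_\alpha+\ve$ on $\{\alpha<\rho\}$ for every $\alpha\in\TT_{\theta,\rho}$. Then $\oV(\theta)\le\E^f_{\theta,\rho}\oV(\rho)$.
\end{lemma}

\begin{proof}
Fix $\tau_0\in\TT_{\theta,\rho}$. Using \eqref{eq.dpp1} at $\tau_n$, choose inductively $\tau_{n+1}\in\TT_{\tau_n,\rho}$ with
\begin{equation}\label{eq.iter}
\E^f_{\tau_n,\tau_{n+1}}G(\tau_{n+1})\ge G(\tau_n)+\frac\ve2\one_{\{\tau_n<\rho\}}.
\end{equation}
(On $\{\tau_n=\rho\}$ the two sides are equal.) The sequence $(\tau_n)$ is non-decreasing, so $\tau_{n+1}-\tau_n\to0$. By (E5),
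\[
\E G(\tau_{n+1})-\E G(\tau_n)\ge\frac\ve2\PP(\tau_n<\rho)-o(1).
\]
The sequence $\E G(\tau_n)$ is bounded and $\PP(\tau_n<\rho)$ is non-increasing. Hence $\PP(\tau_n<\rho)\to0$, and so $G(\tau_n)-\E^f_{\tau_n,\rho}\oV(\rho)\to0$ in $L^1$. By \eqref{eq.iter}, (E2) and (E4),
\[
\E^f_{\theta,\tau_0}G(\tau_0)\le\E^f_{\theta,\tau_n}G(\tau_n)\to\E^f_{\theta,\rho}\oV(\rho)\quad\text{in }L^1 .
\]
As $\tau_0$ was arbitrary, \eqref{eq.dpp1} finishes the proof.
\end{proof}

\begin{lemma}\label{lm.ver}
Let $\theta\le\rho$. Let $X(\alpha)$ denote either $\oV(\alpha)$ or the value at $\alpha$ of an optional process lying between $L$ and $U$. If $X(\theta)\le\E^f_{\theta,\alpha}X(\alpha)$ for all $\alpha\in\TT_{\theta,\rho}$, and $X(\rho)\le\uV(\rho)+\ve$, then $X(\theta)\le\uV(\theta)+\ve$.
\end{lemma}

\begin{proof}
By the mirror version of \eqref{eq.dpp1} and by (E1),
\[
\uV(\theta)\ge\essinf_{\alpha\in\TT_{\theta,\rho}}\E^f_{\theta,\alpha}\big(U_\alpha\one_{\{\alpha<\rho\}}+\uV(\rho)\one_{\{\alpha=\rho\}}\big)\ge\essinf_{\alpha\in\TT_{\theta,\rho}}\E^f_{\theta,\alpha}X(\alpha)-\ve.\qedhere
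\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.game}]
(ii)$\Rightarrow$(i). This is immediate from \eqref{eq.bounds}.

(i)$\Rightarrow$(ii). Fix $\theta$ and $\ve>0$. The set $\mathcal S=\{\alpha\in\TT_\theta:\oV(\alpha)\le L_\alpha+\ve\}$ contains $T$ and is closed under minima. So $\rho=\essinf\mathcal S$ is the limit of a non-increasing sequence $(\rho_n)\subset\mathcal S$.

For $\alpha\in\TT_\theta$, the time equal to $\alpha$ on $\{\oV(\alpha)\le L_\alpha+\ve\}$ and to $T$ elsewhere belongs to $\mathcal S$. Hence $\oV(\alpha)>L_\alpha+\ve$ on $\{\alpha<\rho\}$. By Lemma \ref{lm.subm}, $\oV(\theta)\le\E^f_{\theta,\alpha}\oV(\alpha)$ for all $\alpha\in\TT_{\theta,\rho}$.

Lemma \ref{lm.inf}, applied to $(\rho_n)$, gives $\oV(\rho)\le(L_\rho\vee L^\sharp_\rho)+\ve$. Using in turn $\oV(\rho)\le U_\rho$, condition (S) and \eqref{eq.bounds}, we get
\[
\oV(\rho)-\ve\le L_\rho\vee(U_\rho\wedge L^\sharp_\rho)=L_\rho\vee(U_\rho\wedge U^\flat_\rho\wedge L^\sharp_\rho)\le\uV(\rho).
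\]
By Lemma \ref{lm.ver}, $\oV(\theta)\le\uV(\theta)+\ve$.

(ii)$\Rightarrow$(iii). Write $V=\oV=\uV$. By Lemma \ref{lm.inf}, whenever $\rho_n\in\TT_\theta$ and $\rho_n\to\theta$,
\begin{equation}\label{eq.V}
U_\theta\wedge\liminf_nV(\rho_n)\le V(\theta)\le L_\theta\vee\limsup_nV(\rho_n).
\end{equation}
Let $Q=(\mathbb Q\cap[0,T])\cup\{T\}$. For $t<T$ let $\Lambda_t$ be the upper limit of $V(q)$ as $q\downarrow t$, $q>t$, $q\in Q$, and let $\Lambda_T=\xi$. The proof of \eqref{eq.sect}, with time restricted to $Q$, gives $Q$-valued $\rho_n\to\theta$ with $V(\rho_n)\to\Lambda_\theta$. From \eqref{eq.V} and $L_\theta\le V(\theta)\le U_\theta$ we conclude that
\[
V(\theta)=L_\theta\vee(\Lambda_\theta\wedge U_\theta),\quad\theta\in\TT .
\]
The process $L\vee(\Lambda\wedge U)$ is progressively measurable, so its optional projection $Y$ satisfies $Y_\theta=V(\theta)$ for all $\theta$. By the section theorem, $L\le Y\le U$. Properties (a) and (b) follow from Lemma \ref{lm.subm} and its mirror version. Property (c) follows from \eqref{eq.V} and \eqref{eq.sect}.

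(iii)$\Rightarrow$(ii). Let $Y$ be a martingale solution, and put $\rho=\inf\{t\ge\theta:Y_t\le L_t+\ve\}$. On $\{Y_\rho\le L_\rho+\ve\}$ we have $Y_\rho\le\uV(\rho)+\ve$. On the complement, $\rho$ is a limit of later times at which $Y\le L+\ve$, and (c) gives
\[
Y_\rho\le Y^\flat_\rho\le(L^\sharp_\rho+\ve)\wedge U^\flat_\rho .
\]
Since $Y_\rho\le U_\rho$, \eqref{eq.bounds} again yields $Y_\rho\le\uV(\rho)+\ve$. By (a) and Lemma \ref{lm.ver}, $Y_\theta\le\uV(\theta)+\ve$. Thus $Y_\theta\le\uV(\theta)$, and symmetrically $Y_\theta\ge\oV(\theta)$. This proves (ii), the representation of $Y$, and its uniqueness.
\end{proof}

\section{Non-semimartingale solutions}\label{s6}

In this section and the next, $L$ and $U$ are c\`adl\`ag. Following \cite{KR}, we denote by $\Sigma_\theta$ the set of $\rho\in\TT_\theta$ such that some semimartingale lies between $L$ and $U$ on $[[\theta,\rho]]$. The next definition is that of \cite{KR}, written for a general filtration.

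\begin{definition}\label{df.rbsde}
A c\`adl\`ag adapted process $Y$ with $L\le Y\le U$ and $Y_T=\xi$ \emph{solves} RBSDE$(\xi,f,L,U)$ if the following holds for all $\theta\in\TT$ and $\rho\in\Sigma_\theta$. On $[[\theta,\rho]]$ the process $Y$ is a semimartingale, and there is a predictable finite variation process $R$, with Jordan decomposition $R^+-R^-$, such that $Y+\int f(s,Y_s,Z^Y_s)\,ds+R$ is a local martingale and
\[
\int_{(\theta,\rho]}(Y_{s-}-L_{s-})\,dR^+_s=\int_{(\theta,\rho]}(U_{s-}-Y_{s-})\,dR^-_s=0 .
\]
\end{definition}

Let $Y^{n,m}$ be the solution to \eqref{eq.bsde} on $[0,T]$ with terminal value $\xi$ and driver
\[
f_{n,m}(t,y,z)=f(t,y,z)+n(y-L_t)^--m(y-U_t)^+ .
\]
The penalty scheme is the sequence $Y^n=Y^{n,n}$.

\begin{theorem}\label{th.rbsde}
Assume \textnormal{(H1)--(H5), (Z$_h$), (T)}, and let $L,U$ be c\`adl\`ag. Then \textnormal{RBSDE}$(\xi,f,L,U)$ has a unique solution $Y$. Moreover, $Y_\theta=\oV(\theta)=\uV(\theta)$ for every $\theta\in\TT$, and a.s. $Y^n_t\to Y_t$ for all $t\in[0,T]$.
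\end{theorem}

\begin{proof}
Condition (S) holds. Let $Y$ be the martingale solution given by Theorem \ref{th.game}. Since $L\le Y^\flat\le Y^\sharp\le U$, property (c) gives $Y^\sharp_\theta=Y^\flat_\theta=Y_\theta$ for all $\theta$. Hence $\arctan Y$, and so $Y$, has right-continuous paths.

\textbf{Step 1: uniform bounds.} Take $\Xi\in L^1(\FF_T)$ with $|L_t|\vee|U_t|\le\E_t\Xi$. Let $\overline X$ be the $f^+$-solution with terminal value $\Xi$, and $\underline X$ the $(-f^-)$-solution with terminal value $-\Xi$. By comparison, $\underline X\le L\le U\le\overline X$. So $\overline X$ is an $f_{n,m}$-supersolution and $\underline X$ is an $f_{n,m}$-subsolution, whence $\underline X\le Y^{n,m}\le\overline X$. The c\`adl\`ag process $X^*=\overline X-\underline X$ is of class (D) and dominates $|L|$, $|U|$ and all $|Y^{n,m}|$.

Again by comparison, $Y^{n,m}$ is non-decreasing in $n$ and non-increasing in $m$. Put $\underline Y^n=\inf_mY^{n,m}$ and $\overline Y^m=\sup_nY^{n,m}$. Then $\underline Y^n\le Y^n\le\overline Y^n$, the left side is non-decreasing in $n$, and the right side is non-increasing.

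\textbf{Step 2: $\lim_n\underline Y^n_\tau\ge L_\tau$ for $\tau\in\TT$.} This is clear on $\{\tau=T\}$. Fix $\ve\in(0,1)$ and $k\ge1$. Let $A=\{\tau<T,\ X^*_\tau<k\}$ and
\[
\beta=\inf\Big\{t\ge\tau:L_t<L_\tau-\ve\text{ or }X^*_t>k\text{ or }\int_\tau^tF_k\,ds>1\Big\}\wedge T .
\]
Then $\beta>\tau$ on $A$. Put $D=\one_A(L_\tau-\ve-Y^{n,m})$ on $[[\tau,\beta]]$, $l=2k+2$, and $\Psi(x)=\int_0^{x^+}(v\wedge l)\,dv$. On $[[\tau,\beta[[\,\cap\{D>0\}$ we have $D<l$ and $Y^{n,m}+D\le L$. Hence, on this set,
\[
f_{n,m}(\cdot,Y^{n,m},Z^{Y^{n,m}})\ge nD-F_k-\lambda|Z^D| .
\]
For $n\ge\lambda^2$ we also have there
\[
D(nD-F_k-\lambda|Z^D|)+\tfrac12|Z^D|^2\ge n\Psi(D)-lF_k .
\]
So \eqref{eq.ito} gives $d\Psi(D)\succeq(n\Psi(D)-lF_k)\,dt$ on $[[\tau,\beta]]$, and therefore
\[
\E\Psi(D_\tau)\le l\,\E\Big[\one_Ae^{-n(\beta-\tau)}(k+X^*_\beta)+\int_\tau^\beta e^{-n(s-\tau)}F_k(s)\,ds\Big].
\]
The right side does not depend on $m$ and tends to $0$ as $n\to\infty$. Thus $\lim_n\underline Y^n_\tau\ge L_\tau-\ve$ on $A$, which proves the claim.

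\textbf{Step 3: convergence.} Fix $\theta\le\tau$, and let $\sigma=\sigma_{n,m}=\inf\{t\ge\theta:Y^{n,m}_t\ge U_t\}$. On $[[\theta,\sigma]]$ the process $Y^{n,m}$ is an $f$-supersolution, and $Y^{n,m}_\sigma\ge U_\sigma$. Hence
\[
Y^{n,m}_\theta\ge\E^f_{\theta,\tau\wedge\sigma}Y^{n,m}_{\tau\wedge\sigma},\qquad J(\tau,\sigma)-Y^{n,m}_{\tau\wedge\sigma}\le(L_\tau-\underline Y^n_\tau)^+ .
\]
By Step 2 and (E4), $\sup_m\E(\JJ_\theta(\tau,\sigma_{n,m})-Y^{n,m}_\theta)^+\to0$. Consequently $\lim_n\underline Y^n_\theta\ge\essinf_\sigma\JJ_\theta(\tau,\sigma)$. As $\tau$ is arbitrary, $\lim_n\underline Y^n_\theta\ge Y_\theta$. Symmetrically, $\lim_n\overline Y^n_\theta\le Y_\theta$. By the section theorem, a.s. for all $t$,
\begin{equation}\label{eq.mono}
\underline Y^n_t\uparrow Y_t,\qquad\overline Y^n_t\downarrow Y_t,\qquad Y^n_t\to Y_t .
\end{equation}

\textbf{Step 4: $Y$ is a semimartingale on $[[\theta,\rho]]$ for $\rho\in\Sigma_\theta$.} Let $X$ be a semimartingale between the barriers on this interval, with predictable finite variation part $A$. By localization we may assume that $X^*\le k$ on $[[\theta,\rho[[$ and that $\int_\theta^\rho(F_k+|Z^X|)\,ds+\int_\theta^\rho|dA|$ is integrable. Put
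\[
D=Y^n-X,\qquad a^n=f(\cdot,Y^n,Z^{Y^n}),\qquad p^n=n(Y^n-L)^--n(Y^n-U)^+ .
\]
Then $D+\int(a^n+p^n)\,dt+A$ is a local martingale, $\operatorname{sgn}(D)\,p^n=-|p^n|$, and $|a^n|\le F_k+\lambda|Z^X|+\lambda|Z^D|$.

Formula \eqref{eq.ito} with $\Psi(0)=\Psi'(0)=0$ and $\Psi''=\one_{[-2k,2k]}$ shows that
\[
\E\int_\theta^\rho\big(\tfrac12|Z^D|^2-2k\lambda|Z^D|\big)\,dt
\]
is bounded above uniformly in $n$. So $\E\int_\theta^\rho|a^n|\,dt$ is bounded. With $\Psi(x)=|x|$ we then find that $\E\int_\theta^\rho|p^n|\,dt$ is bounded. Thus the $Y^n$ have uniformly bounded mean variation on $[[\theta,\rho]]$. Since $Y^n_\alpha\to Y_\alpha$ in $L^1$ for all $\alpha\in\TT$, the process $Y$ is a right-continuous quasimartingale there. Hence it is a c\`adl\`ag semimartingale.

\textbf{Step 5: $Y$ is c\`adl\`ag.} First note that
\begin{equation}\label{eq.gap}
U-L\ge\ve>0\text{ on }[[\theta,\rho[[\quad\Longrightarrow\quad\rho\in\Sigma_\theta .
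\end{equation}
Indeed, let $\alpha_0=\theta$ and $\alpha_{i+1}=\inf\{t>\alpha_i:|L_t-L_{\alpha_i}|>\ve/2\}\wedge\rho$. These times reach $\rho$ in finitely many steps. The step process equal to $L_{\alpha_i}+\ve/2$ on $[[\alpha_i,\alpha_{i+1}[[$ and to $L_\rho$ at $\rho$ lies between the barriers.

Let $Y^{(\ve)}$ be the value process for the barriers $L$ and $U+\ve\one_{[0,T)}$. It is c\`adl\`ag by \eqref{eq.gap} and Step 4, and $Y\le Y^{(\ve)}\le Y+\ve$ by (E1). So $Y$ is a uniform limit of c\`adl\`ag processes.

\textbf{Step 6: minimality.} Let $\rho\in\Sigma_\theta$, and let $-R$ be the predictable finite variation part of $Y+\int f(s,Y_s,Z^Y_s)\,ds$ on $[[\theta,\rho]]$. For rational $q,\ve>0$ put
\[
\alpha=(q\vee\theta)\wedge\rho,\qquad\beta=\inf\{t\ge\alpha:Y_t\le L_t+\ve\}\wedge\rho .
\]
By Definition \ref{df.mart}(a) and the mirror version of Lemma \ref{lm.dm}, $Y$ is an $f$-subsolution on $[[\alpha,\beta]]$. So $dR^+$ does not charge $]]\alpha,\beta]]$. These countably many intervals cover $]]\theta,\rho]]\cap\{Y_->L_-\}$. The argument for $R^-$ is symmetric. Hence $Y$ solves RBSDE$(\xi,f,L,U)$.

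\textbf{Step 7: uniqueness.} Let $Y'$ be a solution, and suppose that $Y'\ge L+\ve$ on $[[\theta,\rho[[$. Then $\rho\in\Sigma_\theta$ by \eqref{eq.gap}, and $dR^+=0$ on $]]\theta,\rho]]$. So $Y'$ is an $f$-subsolution there, and Proposition \ref{pr.comp} gives Definition \ref{df.mart}(a). Property (b) is symmetric, and (c) holds by right continuity. By Theorem \ref{th.game}, $Y'=Y$.
\end{proof}

\section{Uniform convergence and existence of saddle points}\label{s7}

Let $Y$ be the solution to RBSDE$(\xi,f,L,U)$. For $\theta\in\TT$ put
\[
\tau^*_\theta=\inf\{t\ge\theta:Y_t=L_t\}\wedge T,\qquad\sigma^*_\theta=\inf\{t\ge\theta:Y_t=U_t\}\wedge T .
\]
Relations involving left limits are understood on $(0,T]$.

\begin{theorem}\label{th.saddle}
Under the assumptions of Theorem \ref{th.rbsde}, the following hold.
\begin{enumerate}
\item[(i)] $Y_-=L_-\vee({}^pY\wedge U_-)$. In particular, if ${}^pL\ge L_-$ and ${}^pU\le U_-$, then ${}^pY=Y_-$.
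\item[(ii)] $\sup_{t\le T}|Y^n_t-Y_t|\to0$ a.s. if and only if ${}^pY=Y_-$.
\item[(iii)] If ${}^pY=Y_-$, then for all $\theta\in\TT$ and $\tau,\sigma\in\TT_\theta$,
\[
\E^f_{\theta,\tau\wedge\sigma^*_\theta}J(\tau,\sigma^*_\theta)\le Y_\theta\le\E^f_{\theta,\tau^*_\theta\wedge\sigma}J(\tau^*_\theta,\sigma).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The process $Y^{(\ve)}$ of Step 5 satisfies Definition \ref{df.rbsde}, for its own barriers, with $[[\theta,\rho]]=[[0,T]]$. Its reflection term has jumps $\Delta R=Y^{(\ve)}_--{}^pY^{(\ve)}$. By minimality, $Y^{(\ve)}_-=L_-\vee({}^pY^{(\ve)}\wedge(U_-+\ve))$. Let $\ve\to0$. The second assertion follows from ${}^pL\le{}^pY\le{}^pU$.

(ii) We have ${}^pY^n=Y^n_-$ and $|Y^n|\le X^*$. So uniform convergence implies ${}^pY=Y_-$.

Conversely, let ${}^pY=Y_-$. Since $Y^{n,m}\ge\underline X$, the sequence $(Y^{n,m})_m$ is the penalty scheme for the driver $f_{n,0}$ and the barriers $\underline X,U$. By Theorem \ref{th.rbsde}, its limit $\underline Y^n$ is c\`adl\`ag. By (i) and \eqref{eq.mono},
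\[
\underline Y^n_-=\underline X_-\vee({}^p\underline Y^n\wedge U_-)\uparrow\underline X_-\vee({}^pY\wedge U_-)=Y_- .
\]
Thus the c\`adl\`ag paths $Y-\underline Y^n$ decrease to zero together with their left limits. By Dini's lemma for c\`adl\`ag functions \cite[VII.2]{DM}, they converge uniformly. The same holds for $\overline Y^n-Y$, and $\underline Y^n\le Y^n\le\overline Y^n$.

(iii) Let $\alpha_n\uparrow\alpha$ in $\TT_\theta$, and put $A=\{\alpha_n<\alpha\text{ for all }n\}$. Then $Y_\alpha-Y_{\alpha_n}\to\one_A\Delta Y_\alpha$ in $L^1$. The time $\alpha_A$ is predictable, so ${}^pY=Y_-$ gives $\E_{\alpha_n}(\one_A\Delta Y_\alpha)=0$. Hence $\E_{\alpha_n}Y_\alpha-Y_{\alpha_n}\to0$ in $L^1$. By (E5), (E4) and (E2),
\begin{equation}\label{eq.left}
\E^f_{\theta,\alpha_n}Y_{\alpha_n}\to\E^f_{\theta,\alpha}Y_\alpha\quad\text{in }L^1 .
\end{equation}

Let $\mathcal S$ be the set of $\rho\in\TT_{\theta,\tau^*_\theta}$ such that $Y_\theta\le\E^f_{\theta,\rho\wedge\sigma}Y_{\rho\wedge\sigma}$ for all $\sigma\in\TT_\theta$. It contains $\theta$, and by \eqref{eq.left} it is closed under increasing limits. So it has a maximal element $\rho$: choose $\rho_{n+1}\ge\rho_n$ in $\mathcal S$ with $\E\rho_{n+1}$ within $1/n$ of the supremum over such choices, and pass to the limit.

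By Definition \ref{df.mart}(a), the time $\inf\{t\ge\rho:Y_t\le L_t+\ve\}$ also belongs to $\mathcal S$. So it equals $\rho$ for every $\ve>0$. By right continuity $Y_\rho=L_\rho$, that is, $\rho=\tau^*_\theta$. Since $Y_{\tau^*_\theta\wedge\sigma}\le J(\tau^*_\theta,\sigma)$, the second inequality follows. The first is symmetric.
\end{proof}

\section{Necessity of the growth condition}\label{s8}

In this section $d\ge1$, and $B$ stands for the first coordinate of the Brownian motion.

\begin{theorem}\label{th.nec}
Suppose that \textnormal{(T)} fails. Then there is a driver $f$, independent of $y$ and satisfying \textnormal{(H1)--(H5)} and \textnormal{(Z$_h$)} with $g=0$, such that \eqref{eq.bsde} with $\rho=T$, $\eta=0$ has two distinct continuous solutions of class \textnormal{(D)}. Both solve \textnormal{RBSDE}$(0,f,L,U)$ for some continuous semimartingales $L<U$ of class \textnormal{(D)}.
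\end{theorem}

Put $\epsilon_k=8^{-k}h(8^k)$. This sequence is positive and non-increasing.

\begin{lemma}\label{lm.seq}
If \textnormal{(T)} fails, there are positive numbers $m_k\downarrow0$ with
\begin{equation}\label{eq.seq}
\sum_k\Big(\log\frac{m_k}{m_{k+1}}\Big)^2<\infty,\qquad\sum_k\frac{(m_k-m_{k+1})^2}{\epsilon_k^2}<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_j=2^j\epsilon^2_{2^{j+1}}$, $j\ge0$. We first find a strictly decreasing sequence $w_j\to0$ with
\begin{equation}\label{eq.w}
w_j-w_{j+1}\le s_j,\qquad\sum_j2^{-j}\Big(\log\frac{w_j}{w_{j+1}}\Big)^2<\infty .
\end{equation}
If $\sum s_j=\infty$, take $w_0=1$ and $w_{j+1}=w_j(1-\min\{s_j,\frac12\})$. Otherwise take $w_j=\sum_{i\ge j}s_i$. In this case
\[
H(8^{2^{j+1}})\le\log8\sum_{k\ge2^{j+1}}\epsilon_k^2\le5w_j,
\]
so $\log(w_j/w_{j+1})\le\log(5w_0)+\Phi(2^{j+4})$. Since $\sum_j2^{-j}\Phi(2^j)^2\le2\int_1^\infty\Phi(u)^2u^{-2}du<\infty$, we obtain \eqref{eq.w}.

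For $2^j\le k\le2^{j+1}$ define $m_k\in[w_{j+1},w_j]$ by
\[
k=2^j+2^{j-1}\Big(\frac{w_j-m_k}{w_j-w_{j+1}}+\frac{\log(w_j/m_k)}{\log(w_j/w_{j+1})}\Big).
\]
As $m_k$ decreases from $w_j$ to $w_{j+1}$, each fraction increases from $0$ to $1$. So $m_k$ is well defined, and for $2^j\le k<2^{j+1}$,
\[
m_k-m_{k+1}\le2^{1-j}(w_j-w_{j+1}),\qquad\log\frac{m_k}{m_{k+1}}\le2^{1-j}\log\frac{w_j}{w_{j+1}}.
\]
These indices contribute at most $4\cdot2^{-j}\log^2(w_j/w_{j+1})$ to the first series in \eqref{eq.seq}. They contribute at most $4(w_j-w_{j+1})^2/s_j\le4(w_j-w_{j+1})$ to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.nec}]
The difference of the two solutions will be a doubling strategy with a small drift. The drift is strong enough to put it in class (D), and weak enough to be compatible with (Z$_h$). Constants $C$ do not depend on $k$.

\textbf{Step 1: the time grid.} Replacing $m_k$ by $m_{k\vee k_0}/m_{k_0}$, $k\ge0$, with $k_0$ large, we may assume that $m_0=1$ and $m_k^2/m_{k+1}^2\le3/2$. Let $\mathsf N$ be the standard normal distribution function, and define $a_k\ge0$ by $2\mathsf N(a_k)=m_k^2/m_{k+1}^2$. Then
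\[
a_k\le C\,\frac{m_k-m_{k+1}}{m_k}\le C\log\frac{m_k}{m_{k+1}} .
\]
By \eqref{eq.seq} we can choose $\kappa>0$ so that the numbers
\[
\delta_k=\kappa\big(a_k^2+a_k^2m_k^2\epsilon_k^{-2}+4^{-k}\big),\quad k\ge0,
\]
add up to $T$. Let $t_0=0$ and $t_{k+1}=t_k+\delta_k$. Let $q(t)=q_k:=2a_k/\sqrt{\delta_k}$ on the first half of $[t_k,t_{k+1})$, and $q(t)=0$ on the second half. Then
\begin{equation}\label{eq.q}
q_k\le C,\qquad q_km_k\le C\epsilon_k .
\end{equation}

\textbf{Step 2: the process $X$.} Let $A_k=\{B_{t_{i+1}}>B_{t_i}\text{ for all }i<k\}$, so that $\PP(A_k)=2^{-k}$. Put $X_T=0$ and
\[
X_t=2^{k+1}m_{k+1}^2\one_{A_k}\,\mathsf N\Big(\frac{B_t-B_{t_k}+\int_t^{t_{k+1}}q(s)\,ds}{\sqrt{t_{k+1}-t}}\Big),\quad t_k\le t<t_{k+1}.
\]
By the choice of $a_k$, we have $X_{t_k}=2^km_k^2\one_{A_k}$, and for $k\ge1$ this is a.s. the left limit at $t_k$. So $X$ is continuous, bounded on each $[0,t_k]$, and a.s. zero near $T$. Also $X_0=1$ and $\E X_{t_k}=m_k^2$. By It\^o's formula,
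\[
dX=\zeta\,(dB-q\,dt),\qquad\zeta\ge0 .
\]
On the first half of $[t_k,t_{k+1})$ we have $\zeta\le C2^k\delta_k^{-1/2}\le C4^k$. Moreover $\E\int_{t_k}^{t_{k+1}}q\zeta\,dt=m_k^2-m_{k+1}^2$, and $\E X_t\le m_k^2$ for $t\ge t_k$.

\textbf{Step 3: the driver.} Let $c$ be the piecewise linear function on $[0,T)$ with $c(t_k)=1/m_k\le2^k$. It is non-decreasing and $c\ge1$. Define
\[
f(t,z)=c(t)q(t)\zeta_t-c'(t)X_t+q(t)\min\big\{(|z|-c(t)\zeta_t)^+,\zeta_t\big\}.
\]
By \eqref{eq.q}, $f$ is Lipschitz in $z$. Next,
\[
\E\int_{t_k}^{t_{k+1}}(cq\zeta+c'X)\,dt\le\frac{m_k^2-m_{k+1}^2}{m_{k+1}}+m_k^2\Big(\frac1{m_{k+1}}-\frac1{m_k}\Big)\le5(m_k-m_{k+1}).
\]
So $f(\cdot,0)\in L^1(\nu)$, and (H1)--(H5) hold.

If $t\in[t_k,t_{k+1})$ and $q(t)\ne0$, then $(c+1)\zeta\le C8^k$. Hence, by \eqref{eq.q},
\[
|f(t,z)-f(t,0)|\le\frac{q_k}{c+1}\min\{|z|,(c+1)\zeta\}\le C\epsilon_k\min\{|z|,8^k\}\le C\,h(|z|).
\]
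The last inequality holds because $h$ is concave and non-decreasing. Thus (Z$_h$) holds with $g=0$.

\textbf{Step 4: the two solutions.} Let $Y=cX$ and $Y'=(c+1)X$, both equal to $0$ at $T$. Then
\begin{align*}
dY&=-f(t,c\zeta)\,dt+c\zeta\,dB,\\
dY'&=-f(t,(c+1)\zeta)\,dt+(c+1)\zeta\,dB,
\end{align*}
while $Y_0=1$ and $Y'_0=2$. The process $Y-\int c'X\,dt$ is a local supermartingale bounded below by an integrable random variable, hence a supermartingale. So for every $\tau\in\TT$,
\[
\E Y_\tau\one_{\{\tau>t_k\}}\le\E Y_{t_k}+\E\int_{t_k}^Tc'X\,dt\le6m_k .
\]
As $Y$ is bounded on $[0,t_k]$ and $m_k\to0$, it is of class (D). So is $Y'$, because $0\le Y'\le2Y$. Finally, both processes solve RBSDE$(0,f,-1,Y'+1)$, with $R=0$.
\end{proof}

\end{document}
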